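\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}

\title{An elementary approximation scheme for\\ the supremum of Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Meka's theorem that, for
$v_1,\ldots,v_m\in\R^d$, the quantity
$\E_{X\leftarrow\N^d}[\max_i|\langle v_i,X\rangle|]$ can be approximated
deterministically within a factor $1+\eps$ in time
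$\poly(d)\cdot m^{\widetilde O(1/\eps^2)}$. The original proof rests on
Kanter's lemma, a sandwiching estimate for the Gaussian density and a
derandomization of the Johnson--Lindenstrauss lemma. We replace these by two
averaging arguments over sign vectors. The first shows that a semi-norm,
once averaged over sign changes, is Lipschitz for the $\ell_\infty$ norm with
constant at most $\sqrt{\pi/2}$ times its Gaussian mean, so that the error of
a grid approximation can be bounded pointwise. The second shows that the
dimension can be reduced greedily, one column at a time.
\end{abstract}

\noindent\textit{Keywords.} Gaussian processes, derandomization, dimension
reduction, symmetrization.

\section{Introduction}

The expected supremum of a Gaussian process is a basic quantity in probability
and convex geometry. The majorizing measures theorem determines it up to a
universal constant; see \citet{LT}. In their work on cover times, \citet{DLP}
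turned this characterization into a deterministic constant factor
approximation algorithm, and another such algorithm was later given by
\citet{BDOS}. Since sampling achieves any desired accuracy, it is natural to
ask, as \citet{Lee} and \citet{Ding} did, whether the constant can be removed.

\begin{question}
Fix $\eps>0$. Given $v_1,\ldots,v_m\in\R^d$, can
\[
W=\E_{X\leftarrow\N^d}\Bigl[\max_i|\langle v_i,X\rangle|\Bigr]
\]
be approximated within a factor $1+\eps$ in deterministic polynomial
time?\footnote{We write $X\leftarrow\N^d$ for a standard Gaussian vector in
$\R^d$. We assume $\eps\le1/2$ and $m\ge2$; for $m=1$ we have
$W=\sqrt{2/\pi}\,\|v_1\|_2$. Time is measured in arithmetic operations.
Section~\ref{sec:ptas} shows that, for rational input, rational numbers of
polynomial length suffice.}
\end{question}

\citet{Meka} showed that it can. Our purpose is to give a simpler proof of his
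result.

\begin{theorem}[\citet{Meka}]\label{thm:main}
There is a deterministic algorithm which, on input $\eps$ and
$v_1,\ldots,v_m\in\R^d$, outputs a number $P$ with $P\le W\le(1+\eps)P$ in time
$\poly(d)\cdot m^{\widetilde O(1/\eps^2)}$.
\end{theorem}

The running time we obtain is
$d\cdot m^{O(1/\eps^2)}+m^{O(\log(1/\eps)/\eps^2)}$. We keep Meka's plan,
which is to reduce the dimension and then sum over a grid, but we justify both
steps differently. Kanter's lemma, the peakedness order, multivariate
unimodality and the sandwiching of the Gaussian density all disappear, and no
derandomization theorem is invoked. Of the results that the original proof
quotes, we retain only the Sudakov--Fernique inequality. Its standard proof
takes a few lines, and we include it.

\subsection{Application to cover times}
\citet{Ding} proved that, on graphs of bounded degree whose hitting time is
negligible compared with their cover time, the cover time is determined
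asymptotically by the number of edges and the expected supremum of the Gaussian
free field. As Meka observed, Theorem~\ref{thm:main} therefore yields a
deterministic approximation scheme for the cover time of such graphs. Our
algorithm can be substituted for his in this application.

\section{Outline of algorithm}

We map the vectors to $\R^k$, where $k=O((\log m)/\eps^2)$, and then estimate
the Gaussian mean of a semi-norm on $\R^k$ from $(1/\eps)^{O(k)}$ of its
values. For fixed $\eps$ the cube $\{-1,1\}^k$ has polynomially many vertices.
We search over them in the first step and average over them in the second.

\subsection{Dimension reduction}
By the Sudakov--Fernique inequality, a map that nearly preserves distances
nearly preserves the expected supremum. Meka obtains such a map from the
deterministic Johnson--Lindenstrauss lemma of \citet{EIO}; see also
\citet{Siv} and \citet{DGO}. These algorithms take time polynomial in $k$,
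which is more than the application requires. As we can afford time $2^k$, we
build a sign matrix column by column, trying every candidate and keeping one
that minimizes a potential.

The analysis uses the fact that the change in the error of a squared length is
\emph{linear} in the new column. \citet{Li} uses this fact, and the associated
exponential supermartingale, to analyze sequential random projections. We
combine it with the hyperbolic cosine potential of \citet{Spencer}.

\subsection{Oblivious estimators for semi-norms}
Let $\varphi$ be a semi-norm on $\R^k$ with Gaussian mean $M$. To estimate $M$
in time $2^{O_\eps(k)}$ by rounding to a grid, we need a mesh that does not
shrink with $k$. The obstacle is that moving each coordinate by $\delta$ may
change $\varphi$ by about $\delta\sqrt k\,M$, as happens for
$\varphi(x)=|x_1+\cdots+x_k|$. Earlier arguments therefore study the
distribution of the rounded vector or of the rounding error. \citet{DV12},
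whose argument is the closest to ours, compare the density of the error with
the uniform density on a cube, and this requires a mesh of order
$1/\sqrt{\log k}$. Meka reaches a constant mesh by trapping the Gaussian
between two step densities in the peakedness order and passing to products by
the lemma of \citet{Kanter}.

We change the function instead. Let $\psi$ be the average of $\varphi$ over all
sign changes of the coordinates. Then $\psi$ also has Gaussian mean $M$, but
moving each coordinate by at most $\delta$ changes $\psi$ by at most
$\sqrt{\pi/2}\,\delta M$, \emph{at every point}. The distribution of the
rounding error no longer matters.

This bound is a form of two classical facts, the contraction principle and the
comparison of Rademacher with Gaussian averages; see Section~4.2 of \citet{LT}.
The single value $\psi(1,\ldots,1)$ was used by \citet{DV13} as a coarse
substitute for $M$. Our use of homogeneity to discard distant grid points
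follows \citet{DV12}.

\section{Dimension reduction}

For a finite set $V\subseteq\R^d$, write
$w(V)=\E_{X\leftarrow\N^d}[\max_{v\in V}\langle v,X\rangle]$. Thus $W=w(V)$ for
$V=\{\pm v_1,\ldots,\pm v_m\}$. We begin with the comparison inequality, whose
proof we recall from \citet{Chat}.

\begin{theorem}[Sudakov--Fernique inequality]\label{thm:sf}
Let $X,Y$ be centered Gaussian vectors in $\R^N$ such that
$\Delta_{ij}=\E[(Y_i-Y_j)^2]-\E[(X_i-X_j)^2]\ge0$ for all $i,j$. Then
$\E[\max_iX_i]\le\E[\max_iY_i]$.
\end{theorem}

\begin{proof}
Take $X,Y$ independent and let $Z_t=\sqrt{1-t}\,X+\sqrt t\,Y$. For $\beta>0$
let $F(x)=\beta^{-1}\ln\sum_ie^{\beta x_i}$. The derivatives $F_i=\partial_iF$
are positive and sum to $1$, and
$\partial_i\partial_jF=\beta(\delta_{ij}F_i-F_iF_j)$. For $0<t<1$, Gaussian
integration by parts gives
\[
\frac{d}{dt}\E[F(Z_t)]
=\frac12\sum_{i,j}\E[Y_iY_j-X_iX_j]\,\E[\partial_i\partial_jF(Z_t)]
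=\frac\beta4\sum_{i,j}\Delta_{ij}\E[F_i(Z_t)F_j(Z_t)]\ge0.
\]
Hence $\E[F(X)]\le\E[F(Y)]$. Since $0\le F(x)-\max_ix_i\le(\ln N)/\beta$, the
claim follows on letting $\beta\to\infty$.
\end{proof}

Next comes the greedy construction.

\begin{theorem}\label{thm:greedy}
Let $U$ be a set of $n\ge1$ unit vectors in $\R^d$, let $0<\eta\le1$, and let
$k\ge16\eta^{-2}\ln(4n)$ be an integer. In time $O(dnk2^k)$ one can
deterministically find a $k\times d$ matrix $A$ with entries $\pm1/\sqrt k$
such that $\bigl|\|Au\|_2^2-1\bigr|\le\eta$ for all $u\in U$.\footnote{In this
section an evaluation of $\exp$ counts as one operation. Approximate
evaluations suffice; see Section~\ref{sec:ptas}.}
\end{theorem}

\begin{proof}
Let $\lambda=\eta k/8$. Once the columns $a_1,\ldots,a_j$ have been chosen, put
\[
y_j(u)=\sum_{i\le j}u_ia_i,\qquad t_j(u)=\sum_{i\le j}u_i^2,\qquad
D_j(u)=\|y_j(u)\|_2^2-t_j(u),
\]
and define the potential
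\[
\Phi_j=\sum_{u\in U}e^{-\lambda\eta\,t_j(u)/2}\cosh\bigl(\lambda D_j(u)\bigr).
\]
The algorithm takes $a_{j+1}\in\{\pm1/\sqrt k\}^k$ to minimize $\Phi_{j+1}$.
Each candidate is tested in time $O(nk)$.

Suppose that $\Phi_j\le2n$. As $t_j(u)\le1$ and $\cosh x\ge e^{|x|}/2$, every
$u\in U$ satisfies
\begin{equation}\label{eq:D}
|D_j(u)|\le\frac\eta2+\frac{\ln(4n)}\lambda\le\eta,
\end{equation}
and in particular $\|y_j(u)\|_2^2\le2$. If $j<d$, consider a uniformly random
candidate $a_{j+1}$. It is a unit vector, so
\[
\lambda D_{j+1}(u)=\lambda D_j(u)+\xi,\qquad
\xi=2\lambda u_{j+1}\langle a_{j+1},y_j(u)\rangle.
\]
By independence of the signs and the inequality $\cosh x\le e^{x^2/2}$,
\[
\E[e^{\xi}]=\E[e^{-\xi}]
\le\exp\bigl(2\lambda^2u_{j+1}^2\|y_j(u)\|_2^2/k\bigr)
\le\exp\bigl(\lambda\eta\,u_{j+1}^2/2\bigr).
\]
The last factor is exactly the one by which the weight of $u$ in the potential
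decreases. Thus $\E[\Phi_{j+1}]\le\Phi_j$, and the best candidate has
$\Phi_{j+1}\le\Phi_j$. Since $\Phi_0=n$, induction gives $\Phi_d\le n$. The
theorem is now \eqref{eq:D} with $j=d$.
\end{proof}

The two theorems together give the reduction we need.

\begin{lemma}\label{lem:reduce}
Let $V=\{\pm v_1,\ldots,\pm v_m\}\ne\{0\}$, let $0<\eta\le1$, and let
$k\ge32\eta^{-2}\ln(4m)$ be an integer. In time $O(dm^2k2^k)$ one can
deterministically find a $k\times d$ matrix $A$ with
\[
\sqrt{1-\eta}\;w(V)\le w(AV)\le\sqrt{1+\eta}\;w(V).
\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:greedy} to the at most $4m^2$ vectors
$(v-v')/\|v-v'\|_2$, where $v\ne v'$ lie in $V$. Then
\[
(1-\eta)\|v-v'\|_2^2\le\|Av-Av'\|_2^2\le(1+\eta)\|v-v'\|_2^2
\qquad(v,v'\in V).
\]
With $X\leftarrow\N^d$ and $Y\leftarrow\N^k$, use Theorem~\ref{thm:sf} to
compare $(\langle Av,Y\rangle)_{v\in V}$ with each of the two processes
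$(\sqrt{1\pm\eta}\,\langle v,X\rangle)_{v\in V}$.
\end{proof}

\section{Oblivious estimators for semi-norms in Gaussian space}

Let $\varphi$ be any semi-norm on $\R^k$, and put
\[
M=\E_{X\leftarrow\N^k}[\varphi(X)],\qquad
\psi(x)=2^{-k}\sum_{s\in\{-1,1\}^k}\varphi(s_1x_1,\ldots,s_kx_k).
\]
Then $\psi$ is a semi-norm that depends only on the absolute values of the
coordinates. Sign changes preserve $\N^k$, so $\psi$ also has Gaussian mean
$M$.

Fix an integer $q\ge3$, and define
\[
S=\Bigl\{z\in\Z_{\ge0}^k:\ \sum_iz_i\le kq^2\Bigr\},\qquad
r_j=\Pr_{g\leftarrow\N}\bigl[j\le q|g|<j+1\bigr],\qquad
p(z)=\prod_{i=1}^kr_{z_i}.
\]

\begin{theorem}\label{thm:grid}
The sum $L=\sum_{z\in S}p(z)\psi(z/q)$ satisfies $|L-M|\le2M/q$. It involves at
most $(2e(q^2+1))^k$ values of $\varphi$.
\end{theorem}

Neither the query points nor their weights depend on $\varphi$. We therefore
also recover Meka's oblivious estimator with $(1/\eps)^{O(k)}$ queries, and we
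need no assumption on the mean or the Lipschitz constant of $\varphi$. The
proof uses the following bound, which is established in the next section.

\begin{lemma}\label{lem:lip}
For every $x\in\R^k$, $\psi(x)\le\sqrt{\pi/2}\,M\|x\|_\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Each value of $\psi$ takes $2^k$ values of $\varphi$, and
$|S|=\binom{kq^2+k}{k}\le(e(q^2+1))^k$. This gives the count.

Let $X\leftarrow\N^k$, and set $Y_i=|X_i|$ and $Z_i=\lfloor qY_i\rfloor$. Then
$M=\E[\psi(Y)]$ and $L=\E[\psi(Z/q)1_{\{Z\in S\}}]$. By the triangle inequality
and Lemma~\ref{lem:lip}, we always have
\[
|\psi(Y)-\psi(Z/q)|\le\psi(Y-Z/q)\le\sqrt{\pi/2}\,M/q.
\]
If $Z\notin S$, then $\|X\|_1>kq$, and so $\|X\|_2^2>kq^2$ by Cauchy--Schwarz.
Since $\psi(Y)=\psi(X)$, it follows that
\begin{equation}\label{eq:err}
|L-M|\le\frac{\sqrt{\pi/2}\,M}{q}+\frac{\E[\psi(X)\|X\|_2^2]}{kq^2}.
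\end{equation}
By homogeneity,
$(2\pi)^{-k/2}\int_{\R^k}\psi(x)e^{-t\|x\|_2^2/2}\,dx=t^{-(k+1)/2}M$ for all
$t>0$. Differentiating at $t=1$ gives $\E[\psi(X)\|X\|_2^2]=(k+1)M$. The right
side of \eqref{eq:err} is thus at most $(\sqrt{\pi/2}+2/q)M/q\le2M/q$.
\end{proof}

\section{Proof of Lemma~\ref{lem:lip}}

Write $\one=(1,\ldots,1)$. The function $\psi$ is convex and equals
$\psi(\one)$ at every vertex of $[-1,1]^k$, so it is at most $\psi(\one)$ on
the whole cube. By homogeneity, $\psi(x)\le\psi(\one)\|x\|_\infty$. On the
other hand, for $X\leftarrow\N^k$, Jensen's inequality gives
\[
M=\E\bigl[\psi(|X_1|,\ldots,|X_k|)\bigr]
\ge\psi\bigl(\E|X_1|,\ldots,\E|X_k|\bigr)=\sqrt{2/\pi}\;\psi(\one).
\]
Together these two bounds prove the lemma.\qed

\section{A PTAS for the supremum}\label{sec:ptas}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If all the $v_i$ vanish, output $0$. Otherwise let $q=4+\lceil8/\eps\rceil$ and
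$\eta=1/q$, and let $k$ be the least perfect square with $k\ge32q^2\ln(4m)$.
Compute the matrix $A$ of Lemma~\ref{lem:reduce}. The semi-norm
$\varphi(x)=\max_i|\langle Av_i,x\rangle|$ has Gaussian mean $w(AV)$, so the
sum $L$ of Theorem~\ref{thm:grid} satisfies
\[
(1-3\eta)W\le(1-2\eta)\sqrt{1-\eta}\;W\le L
\le(1+2\eta)\sqrt{1+\eta}\;W\le(1+3\eta)W.
\]
Compute $L$ with relative error at most $\eta/2$. The result $\widehat L$ lies
between $(1-4\eta)W$ and $(1+4\eta)W$. Output $P=\widehat L/(1+4\eta)$. Then
\[
P\le W\le\frac{q+4}{q-4}\,P\le(1+\eps)P.
\]
As $k=O((\log m)/\eps^2)$, finding $A$ and the vectors $Av_i$ takes time
$d\cdot m^{O(1/\eps^2)}$. Evaluating the sum, with $S$ listed in lexicographic
order, takes time $m\cdot q^{O(k)}=m^{O(\log(1/\eps)/\eps^2)}$.
\end{proof}

We end by checking that finite precision suffices when the input is rational.
Since $k$ is a square, $A$ is rational. So are $t_j(u)$ and $D_j(u)$, which are
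quadratic forms in $v-v'$ divided by $\|v-v'\|_2^2$. Only the potentials and
the weights have to be approximated.

By \eqref{eq:D}, every candidate column has $|D_{j+1}(u)|\le1+2\sqrt2$. The
exponentials in the potential therefore have arguments of size $O(k)$, and
Taylor series evaluate it within $1/(2d)$ in time $\poly(m,k,\log d)$. The
column selected is then within $1/d$ of optimal. The same induction gives
$\Phi_j\le n+j/d\le2n$, which is all that \eqref{eq:D} requires.

The weights are products of $k$ of the numbers
$r_j=\sqrt{2/\pi}\int_{j/q}^{(j+1)/q}e^{-t^2/2}\,dt$ with $j\le kq^2$. In this
range the logarithm of the integrand is $(kq+1)$-Lipschitz, so a Riemann sum
gives each $r_j$ within a factor $e^{\pm\eta/(4k)}$ in time $\poly(k,q)$. All
terms of $L$ are nonnegative, so this determines $L$ within a factor
$e^{\pm\eta/4}$, which is accurate enough. Hence the number of bit operations
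exceeds the stated running time by a factor polynomial in $1/\eps$ and the
length of the input.

\begin{thebibliography}{99}

\bibitem[Borst et al.(2021)]{BDOS}
Borst, S., Dadush, D., Olver, N. and Sinha, M. (2021).
Majorizing measures for the optimizer.
In \emph{Innovations in Theoretical Computer Science}. arXiv:2012.13306.

\bibitem[Chatterjee(2005)]{Chat}
Chatterjee, S. (2005).
An error bound in the Sudakov--Fernique inequality. arXiv:math/0510424.

\bibitem[Dadush, Guzm\'an and Olver(2018)]{DGO}
Dadush, D., Guzm\'an, C. and Olver, N. (2018).
Fast, deterministic and sparse dimensionality reduction.
In \emph{ACM--SIAM Symposium on Discrete Algorithms}.

\bibitem[Dadush and Vempala(2012)]{DV12}
Dadush, D. and Vempala, S. (2012).
Deterministic construction of an approximate M-ellipsoid and its application to
derandomizing lattice algorithms.
In \emph{ACM--SIAM Symposium on Discrete Algorithms}. arXiv:1107.5478.

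\bibitem[Dadush and Vempala(2013)]{DV13}
Dadush, D. and Vempala, S. (2013).
Near-optimal deterministic algorithms for volume computation via M-ellipsoids.
\emph{Proc. Natl. Acad. Sci. USA} \textbf{110}. See arXiv:1201.5972,
Section~3.1.

\bibitem[Ding(2014)]{Ding}
Ding, J. (2014).
Asymptotics of cover times via Gaussian free fields: Bounded-degree graphs and
general trees. \emph{Ann. Probab.} \textbf{42} 464--496.

\bibitem[Ding, Lee and Peres(2012)]{DLP}
Ding, J., Lee, J. R. and Peres, Y. (2012).
Cover times, blanket times, and majorizing measures.
\emph{Ann. of Math. (2)} \textbf{175} 1409--1471.

\bibitem[Engebretsen, Indyk and O'Donnell(2002)]{EIO}
Engebretsen, L., Indyk, P. and O'Donnell, R. (2002).
Derandomized dimensionality reduction with applications.
In \emph{ACM--SIAM Symposium on Discrete Algorithms}.

\bibitem[Kanter(1977)]{Kanter}
Kanter, M. (1977).
Unimodality and dominance for symmetric random vectors.
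\emph{Trans. Amer. Math. Soc.} \textbf{229} 65--85.

\bibitem[Ledoux and Talagrand(1991)]{LT}
Ledoux, M. and Talagrand, M. (1991).
\emph{Probability in Banach Spaces}. Springer, Berlin.

\bibitem[Lee(2010)]{Lee}
Lee, J. R. (2010).
Open question posed in a blog post, as cited in Meka (2015).

\bibitem[Li(2024)]{Li}
Li, Y. (2024).
Probability tools for sequential random projection. arXiv:2402.14026.

\bibitem[Meka(2015)]{Meka}
Meka, R. (2015).
A polynomial time approximation scheme for computing the supremum of Gaussian
processes. \emph{Ann. Appl. Probab.} \textbf{25} 465--476. arXiv:1202.4970.

\bibitem[Sivakumar(2002)]{Siv}
Sivakumar, D. (2002).
Algorithmic derandomization via complexity theory.
In \emph{ACM Symposium on Theory of Computing}.

\bibitem[Spencer(1977)]{Spencer}
Spencer, J. (1977).
Balancing games. \emph{J. Combin. Theory Ser. B} \textbf{23} 68--74.

\end{thebibliography}

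\end{document}
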